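# Exactly Magic Trapping of Microwave-Shielded NaCs Molecules with Three-Tone Dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a microwave-dressed polar molecule can have a rotational transition that is magic at every trap intensity and every overall microwave amplitude. The transition is also first-order insensitive to all changes of the optical polarization. It requires three microwave tones whose detunings and Rabi frequencies follow the principal values of the tensor light shift. In the effective model used by Zhang *et al.* for NaCs at 1064 nm, this removes both the residual light shift of their magic transition and its dependence on microwave power. The shift from a $2^\circ$ polarization error falls from about 2 kHz to below 0.3 Hz. For suitable elliptical trapping light, the dressed molecules repel at long range in every direction. We derive this adiabatic barrier but do not calculate loss rates.

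---

Microwave fields can keep ultracold polar molecules from reaching short range in a collision [1]. Shielding with two blue-detuned tones has made molecular Bose-Einstein condensation possible [2,3], and recent theory has mapped its parameter space and extended it to vibrational mixtures [4]. Precision spectroscopy of these gases needs a transition that is disturbed neither by the trapping light nor by the shielding field.

For bare molecules, differential light shifts can be suppressed with a magic angle [5], a magic ellipticity [6], or a magic wavelength [7]. The first two are linearly sensitive to polarization errors. The third gives multi-second coherence, but needs light near a suitable molecular line. For shielded molecules, Zhang *et al.* [8] demonstrated a magic transition between dressed states of NaCs. It is stationary at one intensity and one angle, with a projected coherence time of 0.4 s, or 3.3 s for stronger dressing. They identified microwave amplitude noise as the practical limit. At their parameters, a 0.1% amplitude change moves the line by 3.8 kHz, and a magic wavelength would not reduce this. In other systems, additional tones have been used to cancel drive noise and inhomogeneous shifts to finite order [9,10].

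In this letter, we build on that idea and obtain a cancellation to all orders. First, we classify the dressing fields that make a level independent of both intensity and amplitude, and we identify a partner level with the same property. Second, we bound the effect of polarization errors. Finally, we show that the dressing produces a collisional barrier. To our knowledge, no earlier scheme combines these properties.

We use the model of Ref. [8], written for general rotational angular momentum $J$. The nuclear spins are frozen, the light does not mix different $J$, and the microwaves are treated in the rotating-wave approximation. We set $\hbar=1$ and quote numerical energies as $E/h$. Within one rotational manifold,

$$
H_J=B_0J(J+1)-\alpha_{00}I-\frac{5\sum_{kl}T_{kl}J_kJ_l}{(2J-1)(2J+3)}+bJ_z , \tag{1}
$$

$$
T=uW+T^{\rm hf},\qquad u=\delta\alpha I/5,\qquad W=1-3\,{\rm Re}(\epsilon\epsilon^\dagger).
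$$

Here $B_0$ is the rotational constant, and $I$ and $\epsilon$ are the optical intensity and polarization. The isotropic and anisotropic polarizabilities are $\alpha_{00}$ and $\delta\alpha$. The tensors $W$ and $T^{\rm hf}$ are real, symmetric, and traceless. The terms $T^{\rm hf}$ and $b$ describe the sublevel splittings in a magnetic field along $z$. At the working intensity of Ref. [8], $I_0=7.5$ kW/cm², we have $u=60$ kHz.

We take the light to propagate along $z$. Rotating all field polarizations about $z$ at the frequency $b\approx-2.5$ kHz then removes the last term of Eq. (1) exactly (Sec. S1). We work in this co-rotating frame and drop the common shift $-\alpha_{00}I$.

Let $w_1,w_2,w_3$ be the eigenvalues of $W$, and let $|p_k\rangle$ be the $J=1$ state oriented along principal axis $k$. A tone polarized along that axis couples $|p_k\rangle$ to the ground state $|0\rangle$. Its detuning at $I=0$ is $\Delta_k$ and its Rabi frequency is $2\lambda|g_k|$, where $\lambda$ is a fluctuating overall amplitude. With each $|p_k\rangle$ rotating at the frequency of its tone,

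$$
H=\begin{pmatrix}
0&\lambda g_1&\lambda g_2&\lambda g_3\\
\lambda g_1&uw_1-\Delta_1&0&0\\
\lambda g_2&0&uw_2-\Delta_2&0\\
\lambda g_3&0&0&uw_3-\Delta_3
\end{pmatrix}. \tag{2}
$$

First, we construct the magic transition. *A dressed level containing $|0\rangle$ has an energy independent of both $u$ and $\lambda$ if and only if the driven axes have $w_k\neq0$ and satisfy*

$$
\Delta_k=\Lambda w_k,\qquad \sum_k g_k^2/w_k=0 \tag{3}
$$

*for some constant $\Lambda$.* Under these conditions, direct multiplication shows that

$$
|s\rangle\propto(\Lambda-u)|0\rangle+\lambda\sum_k\frac{g_k}{w_k}|p_k\rangle \tag{4}
$$

obeys $H|s\rangle=0$ for all $u$ and $\lambda$. Necessity is proved in Sec. S2. Physically, the blue- and red-detuned tones shift $|0\rangle$ by opposite amounts. The light rescales every detuning by the same factor $1-u/\Lambda$, so it cannot upset this balance.

The partner level lies in $J=3$, which the tones do not dress. Quantizing along principal axis 3 of $T$ gives

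$$
\sum_kT_kJ_k^2=\frac{T_3}{2}(3J_3^2-\mathbf J^2)+\frac{T_1-T_2}{4}(J_+^2+J_-^2).
$$

The first operator annihilates $|3,\pm2\rangle$, while $J_+^2+J_-^2$ sends both states to $\sqrt{120}\,|3,0\rangle$. Therefore

$$
|\chi\rangle=(|3,2\rangle-|3,-2\rangle)/\sqrt2 \tag{5}
$$

has no tensor shift for any $T$. This is the algebra behind the well-known $3_{22}$ level of the asymmetric top [11].

It follows that *the interval between $|s\rangle$ and $|\chi\rangle$ equals $12B_0$ at every intensity and every overall microwave amplitude.* It can be probed from the $|p_k\rangle$ components of $|s\rangle$ by a two-photon transition through $J=2$.

Next, we remove the sensitivity to optical polarization. For distinct tone frequencies, a traceless perturbation $\delta T$ shifts $|s\rangle$ in first order by $\sum_kP_k\,\delta T_{kk}$, where $P_k$ is the population of $|p_k\rangle$. This vanishes for all $\delta T$ exactly when the three populations share one value $P$. Up to phases, this requires $g_k=\xi\Delta_k$. The second condition in Eq. (3) then holds automatically, because $\sum_kw_k=0$.

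For NaCs we choose an ellipticity angle of $30^\circ$. Axes 1, 2, and 3 are the minor axis, the propagation direction, and the major axis, so $w=(1,4,-5)/4$. We take

$$
\Delta_k=(1,4,-5)D,\qquad D=10\ {\rm MHz},\qquad \xi=1/5 . \tag{6}
$$

The Rabi frequencies are 4, 16, and 20 MHz, and $P\approx1/28$. Ramping up $\lambda$ prepares $|s\rangle$ adiabatically from $|0\rangle$.

A polarization error that is static in the co-rotating frame leaves the $J=3$ level unshifted. In Sec. S3 we show that, for $\|\delta T\|<\gamma/2$, the transition moves by at most

$$
|\delta E|\le\frac{P\,{\rm tr}\,\delta T^2}{\gamma-2\|\delta T\|},\qquad \gamma=0.79D. \tag{7}
$$

At $I_0$, this is below 0.3 Hz for a $2^\circ$ error in ellipticity or orientation. It is below 0.11 kHz for any polarization at all, whereas the transition of Ref. [8] shifts by up to 41 kHz. Table I compares the schemes. It includes a two-tone variant that stays close to the established $\sigma^+$ shield (Sec. S5).

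**Table I.** Response of the transition frequency at $I_0$ within the model. The rows refer to separate perturbations.

| Perturbation | Ref. [8] | Two tones | Three tones |
|---|---|---|---|
| Spread over a 4% intensity window | 2.4 Hz (0.3 Hz for 40 MHz dressing) | 0.03 Hz | 0 |
| Shift from a 0.1% overall amplitude change | 3.8 kHz | 0 | 0 |
| Shift from a $2^\circ$ polarization error | about 2 kHz | second order | below 0.3 Hz |

Finally, we turn to the interaction between two molecules in $|s\rangle$. Resonant dipolar exchange acts on the $J=1$ excitation through the tensor

$$
U=v(1-3\hat r\hat r^{T}),\qquad v=\frac{d^2}{12\pi\varepsilon_0r^3},
$$

where $d$ is the dipole moment and $\mathbf r$ is the separation. Equal populations cancel this interaction in first order, as at the compensation point of double shielding [3].

The tensor $U$ has the same form as the light shift for linear polarization along $\hat r$. A state that is exactly magic in linearly polarized light therefore has no barrier along the polarization axis. Elliptical light closes this hole.

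For the fields of Eq. (6), Sec. S4 gives the adiabatic potential

$$
V(\mathbf r)=C(\hat r)\,\frac{v^2}{D}+O(v^3),\qquad C(\hat r)>0.022\ \text{ for every }\hat r. \tag{8}
$$

This $r^{-6}$ repulsion exceeds the rotational van der Waals attraction of ground-state NaCs, whose magnitude is $3v^2/2B_0\approx0.009\,v^2/D$.

We also prove two statements beyond the long-range expansion. Along the three principal axes, $V>0$ at all separations. For any $v_0<D$ and sufficiently small $\xi$, $V>0$ in all directions throughout $0<v\le v_0$. For NaCs, $v=D$ corresponds to $r=47$ nm.

The scheme has limitations. It cancels amplitude noise common to the three tones. Relative changes $\delta_k$ still shift the line by $2P\sum_k\Delta_k\delta_k$, which is comparable to the single-tone sensitivity. The tones span only 90 MHz near 3.5 GHz, so they could share one source and amplifier and be separated passively. The partner $|\chi\rangle$ is unshielded and has no first-order dipolar exchange with $|s\rangle$. Exactness refers to Eqs. (1) and (2), and Sec. S6 estimates the corrections.

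In conclusion, matching three dressing tones to the tensor light shift extends the magic point of Ref. [8] to the whole plane of optical intensities and microwave amplitudes. The same choice removes the linear response to polarization errors and gives a repulsive interaction. It requires no special trap wavelength.

Looking forward, coupled-channel calculations, for example with the Floquet methods of Refs. [3,12], are needed to determine the lifetime of the gas. Equation (3) also allows unequal populations. These restore a first-order dipolar interaction while keeping the transition exactly magic, which could permit measurements of interaction shifts without differential light shifts.

---

# Supplemental Material

## S1. MODEL AND CO-ROTATING FRAME

For a molecular axis $\mathbf n$, the anisotropic light shift is

$$
-\tfrac12\delta\alpha I\,(3|\mathbf n\cdot\epsilon|^2-1)=\tfrac52u\sum_{kl}W_{kl}n_kn_l .
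$$

Within one $J$ manifold, the traceless part of $n_kn_l$ equals $-2/[(2J-1)(2J+3)]$ times the symmetric traceless part of $J_kJ_l$. This gives Eq. (1). In the Cartesian basis of $J=1$, the operator $-\sum T_{kl}J_kJ_l$ has the matrix $T$, which gives Eq. (2).

With frozen nuclear spins, the quadrupole and tensor spin-spin couplings contribute $T^{\rm hf}=\eta\,(3\hat z\hat z^T-1)/2$. The rotational Zeeman and spin-rotation couplings contribute $bJ_z$. The splittings measured in Ref. [8] are

$$
\epsilon_{13}=\tfrac32\eta-b=-20\ {\rm kHz},\qquad \epsilon_{23}=-2b=5\ {\rm kHz}.
$$

Hence $\eta=-15$ kHz and $b=-2.5$ kHz. Since $z$ is a principal axis of $W$, $T^{\rm hf}$ is absorbed into the $\Delta_k$.

If all polarizations rotate about $z$ at frequency $b$, the Hamiltonian is $RH'R^\dagger+bJ_z$ with $R=e^{-ibJ_zt}$. Here $H'$ is the Hamiltonian for fixed polarizations and $b=0$. The state $R^\dagger|\psi\rangle$ evolves under $H'$ in every manifold, which is Larmor's theorem. For the light, the rotation amounts to a 5 kHz offset between its two circular components.

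It is convenient to make the tones exactly commensurate. We place them at $\omega_k=2B_0+\nu_kD$ with $\nu=(1,4,-5)$, so that $\Delta_k=\nu_kD-T^{\rm hf}_{kk}$. These detunings still sum to zero. Changing the ellipticity angle by less than $0.01^\circ$ makes $w_k$ proportional to them. All beat frequencies are then multiples of $3D$.

## S2. CLASSIFICATION OF EXACTLY MAGIC DRESSING

Assume that at least one axis is driven. Suppose an eigenvector $(c_0,c_1,c_2,c_3)$ of Eq. (2), with $c_0\ne0$, has constant energy $E$ on an open set of $(u,\lambda)$.

For each driven axis, $(E+\Delta_k-uw_k)c_k=\lambda g_kc_0$, so the factor on the left is nonzero when $\lambda\neq0$. The first row then gives

$$
E=\lambda^2\sum_k\frac{g_k^2}{E+\Delta_k-uw_k}. \tag{S1}
$$

Varying $\lambda$ forces both $E$ and the sum to vanish. The rational function $\sum_kg_k^2/(\Delta_k-uw_k)$ is therefore identically zero.

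At most one $w_k$ vanishes, because $W$ is traceless and nonzero. If that axis were driven, the function would have a nonzero limit as $u\to\infty$. Thus every driven axis contributes a pole at $u=\Delta_k/w_k$.

A pole can cancel only if at least two terms share it. With at most three terms, all poles must coincide at one value $\Lambda$. Their residues must then sum to zero. These are the conditions (3).

## S3. BOUND ON POLARIZATION ERRORS

We first find the spectrum for $T=0$ and $\lambda=1$, in units $D=1$ and with $a=\xi^2$. Insert $g_k=\xi\Delta_k$ into Eq. (S1) and use

$$
\frac{\Delta^2}{E+\Delta}=\Delta-E+\frac{E^2}{E+\Delta},\qquad \prod_k(E+\Delta_k)=E^3-21E-20.
$$

The characteristic polynomial is $EF(E)$, where

$$
F(E)=E^3-21(1+2a)E-20(1+3a).
$$

For $0<a\le1/25$, $F$ changes sign on each of $[-4.2,-4]$, $[-1.1,-1]$, and $[5,5.2]$. Modulo 3, all three nonzero levels therefore lie in $[-1.2,-0.8]$. In particular, no level crosses $|s\rangle$ while the tones are ramped up.

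For $I\le I_0$, light and hyperfine structure change $H$ by less than $0.01D$ in norm, and the zero eigenvalue remains exact. Consider the Floquet operator $K=H-i\partial_t$ on functions of period $2\pi/3D$ [13]. It has a simple eigenvalue zero, separated from the rest of its spectrum by at least $\gamma=0.79D$.

A traceless Hermitian perturbation enters as

$$
\delta K=\sum_{kl}\delta T_{kl}\,e^{i(\omega_k-\omega_l)t}|p_k\rangle\langle p_l| .
$$

The scalar product includes an average over one period, so

$$
\langle s|\delta K|s\rangle=P\,{\rm tr}\,\delta T=0,\qquad \|\delta K|s\rangle\|^2=P\,{\rm tr}\,\delta T^2 .
$$

If $\|\delta T\|<\gamma/2$, exactly one perturbed eigenvalue satisfies $|\delta E|\le\|\delta T\|$. With $\Pi=1-|s\rangle\langle s|$, eliminating the orthogonal component of its eigenvector gives

$$
\delta E=\langle s|\delta K\,\Pi\,[\delta E-\Pi(K+\delta K)\Pi]^{-1}\,\Pi\,\delta K|s\rangle .
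$$

On the range of $\Pi$, the inverse has norm at most $(\gamma-2\|\delta T\|)^{-1}$. This proves Eq. (7).

A $2^\circ$ ellipticity error changes $w_1$ and $w_3$ by opposite amounts of at most 0.093. At $I_0$ this gives ${\rm tr}\,\delta T^2<63$ kHz². A $2^\circ$ rotation gives less than 45 kHz². With $P<1/27$, both shifts are below 0.3 Hz.

For an arbitrary polarization, we take $u=0$ as the reference and treat the entire light shift as $\delta T$. Then ${\rm tr}\,\delta T^2\le6u^2$ and $\|\delta T\|\le2u$, so $|\delta E|<0.11$ kHz.

## S4. CALCULATION OF THE COLLISIONAL BARRIER

We set $D=\lambda=1$ and neglect $T$, which is below 1% of $D$. The pair Hamiltonian is $H_2=H\otimes1+1\otimes H$ plus the exchange term

$$
\sum_{kl}U_{kl}\,e^{i(\Delta_k-\Delta_l)t}\big(|p_k0\rangle\langle0p_l|+|0p_k\rangle\langle p_l0|\big).
$$

The potential $V(\mathbf r)$ is the quasienergy connected to $|ss\rangle$ at large $r$. We work with symmetric internal states. By Sec. S3, the other unperturbed pair quasienergies lie in $[-1.2,-0.8]$ or $[-2.4,-1.6]$ modulo 3. Nondegenerate perturbation theory in $v$ therefore applies.

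**Long-range potential.** Let $P_0=1/(1+3a)$ and $|e_k\rangle=|p_k0\rangle+|0p_k\rangle$. The interaction maps $|ss\rangle$ to

$$
\xi P_0\sum_{kl}U_{kl}\,e^{-i(\Delta_l-\Delta_k)t}|e_k\rangle .
$$

The first-order shift is proportional to ${\rm tr}\,U=0$. The six off-diagonal terms have distinct nonzero frequencies $\zeta=\Delta_l-\Delta_k$, so they contribute separately in second order.

We solve $(\zeta-H_2)|\Phi\rangle=\sum_k\sigma_k|e_k\rangle$ with

$$
|\Phi\rangle=A|00\rangle+\sum_kx_k|e_k\rangle+\sum_{kl}y_{kl}|p_kp_l\rangle .
$$

The components obey

$$
\begin{aligned}
\zeta A&=2\sum_kg_kx_k,\\
(\zeta+\Delta_k)x_k-g_kA-\sum_lg_ly_{kl}&=\sigma_k,\\
(\zeta+\Delta_k+\Delta_l)y_{kl}&=g_kx_l+g_lx_k .
\end{aligned} \tag{S2}
$$

For $\zeta\neq0$, eliminating $A$ and $y$ gives $M(\zeta)x=\sigma$, where

$$
M_{kl}=\delta_{kl}\Big[\zeta+\Delta_k-a\sum_j\frac{\Delta_j^2}{\zeta+\Delta_k+\Delta_j}\Big]-a\Delta_k\Delta_l\Big[\frac2\zeta+\frac1{\zeta+\Delta_k+\Delta_l}\Big].
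$$

The term $(k,l)$ contributes $2aP_0^2U_{kl}^2(M^{-1})_{kk}$ to $V$. For $a=1/25$, the entries are:

| $(k,l)$ | $\zeta$ | $M_{11}$ | $M_{22}$ | $M_{33}$ | $M_{12}$ | $M_{13}$ | $M_{23}$ | $(M^{-1})_{kk}$ |
|---|---|---|---|---|---|---|---|---|
| (1,2) | 3 | 4.877 | 5.952 | −2.661 | −0.127 | −0.067 | 0.933 | 0.205 |
| (2,1) | −3 | −2.070 | 1.401 | −7.014 | 0.027 | −0.162 | −0.733 | 0.676 |
| (1,3) | −6 | −4.227 | −2.244 | −10.446 | 0.213 | −0.087 | −0.381 | −0.238 |
| (3,1) | 6 | 6.418 | 9.492 | 1.019 | −0.068 | 0.167 | 0.427 | 1.005 |
| (2,3) | −9 | −7.743 | −3.468 | −13.605 | 0.076 | −0.060 | −0.258 | −0.289 |
| (3,2) | 9 | 9.738 | 12.655 | 5.690 | −0.047 | 0.084 | 0.278 | 0.176 |

The diagonal terms have $\zeta=0$ and $\sigma_k=U_{kk}$. Equations (S2) become

$$
\Delta\cdot x=0,\qquad \tilde Mx-\xi A\Delta=\sigma,
$$

where $\tilde M$ is $M(0)$ without the $2/\zeta$ term. Explicitly,

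$$
x^T\tilde Mx=\sum_k\Delta_kx_k^2+a\Big[\tfrac45(x_1-x_2)^2+\tfrac54(x_1-x_3)^2+20(x_2-x_3)^2\Big].
$$

The vectors $\Delta$, $\mathbf 1=(1,1,1)$, and $m=(3,-2,-1)$ are mutually orthogonal. They satisfy $\tilde M\mathbf 1=\Delta$ and $m^T\tilde Mm=20(1+3a)$. Up to a multiple of $\mathbf 1$, which does not contribute, the solution is $x=m\,(m\cdot\sigma)/[20(1+3a)]$. Its contribution to $V$ is $2aP_0^2\,\sigma\cdot x$.

Write $(X,Y,Z)=(\hat r_1^2,\hat r_2^2,\hat r_3^2)$. Collecting terms gives $C=18aP_0^2\,Q$, with

$$
Q=\frac{(3X-2Y-Z)^2}{22.4}+c_{12}XY+c_{13}XZ+c_{23}YZ .
$$

Each $c_{kl}$ is the sum of the table entries for $(k,l)$ and $(l,k)$. Allowing for rounding, $c_{12}>0.87$, $c_{13}>0.76$, and $c_{23}>-0.12$. Since $X+Y+Z=1$,

$$
Q-0.04\ge0.36X^2+0.25XY+0.41XZ+\big(0.138Y^2-0.022YZ+0.0046Z^2\big).
$$

The bracket has negative discriminant, so $Q\ge0.04$. With $18aP_0^2=0.574$, Eq. (8) follows.

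**Principal axes.** When $\hat r$ lies along a principal axis, $U$ is diagonal and the pair Hamiltonian is static. A zero-energy state would require

$$
\Delta\cdot x=0,\qquad (\tilde M-U)x=\xi A\Delta .
$$

Expand $x$ in $\mathbf 1$ and $m$, and project the second equation on these two vectors. The resulting $2\times2$ matrix has a zero $\mathbf 1\mathbf 1$ entry, so its determinant is $-(\sum_km_kU_{kk})^2$. This equals $-81v^2$, $-36v^2$, and $-9v^2$ on the three axes.

Hence $x=0$, and then $A=y=0$. The potential cannot vanish for any $v>0$. It is positive at small $v$, so it is positive at all separations.

For linear light, $\Delta\propto(1,1,-2)$, and $U\mathbf 1\propto\Delta$ when $\hat r$ is the polarization axis. The identity $\tilde M\mathbf 1=\Delta$ still holds, because it uses only $\sum_k\Delta_k=0$. Then $x=\mathbf 1$ is a zero-energy solution at every $v$. This is the hole described in the main text.

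**All directions at weak dressing.** At $\xi=0$, the pair quasienergies modulo 3 are $0$, $v-1$, $-2v-1$, and $-2$. The zero level is simple and uniformly isolated for $0\le v\le v_0<1$. Such an eigenvalue depends analytically on bounded perturbations [14]. It is even in $\xi$ by parity, and its leading term is

$$
2\xi^2\sum_k\Delta_k^2\,[(\Delta_k-U)^{-1}]_{kk}
=2\xi^2\sum_k\Delta_k^2\Big[\frac{1-\hat r_k^2}{\Delta_k-v}+\frac{\hat r_k^2}{\Delta_k+2v}\Big].
$$

This equals $2\xi^2v^2(Xf_1+Yf_2+Zf_3)$, where

$$
f_1=\frac4{1+2v}+\frac1{4-v}-\frac1{5+v},\qquad
f_2=\frac1{1-v}+\frac2{2+v}-\frac1{5+v},
$$

$$
f_3=\frac{9}{(1-v)(4-v)(5-2v)} .
$$

All three are positive on $[0,v_0]$. For every small $\xi$, both $V$ and $\partial_vV$ vanish at $v=0$. The remainder is therefore $O(\xi^4v^2)$, uniformly in $\hat r$ and $v\le v_0$. This proves that $V>0$ for sufficiently small nonzero $\xi$.

## S5. TWO-TONE VARIANT CLOSE TO THE $\sigma^+$ SHIELD

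Take the light to be linearly polarized along the magnetic field. Equation (1) is then diagonal in $|J,m_J\rangle$, and no co-rotation is needed.

Apply a $\sigma^+$ tone with coupling $g$ and a $\pi$ tone with coupling $\sqrt\kappa\,g$. Choose their light-shifted detunings at $I_0$ to be $\Delta$ and $-\kappa\Delta$. With $\delta u=u-u(I_0)$, Eq. (S1) reads

$$
E=\lambda^2g^2\Big[\frac1{E+\Delta-\delta u}+\frac{\kappa}{E-\kappa\Delta+2\delta u}\Big].
$$

At $I_0$, $E=0$ solves this for every $\lambda$.

A tensor perturbation shifts this level in first order by $-(P_\sigma-2P_\pi)\delta T_{zz}/2$. By Eq. (1), it shifts the undressed state $|6,4\rangle$ by $-\delta T_{zz}/11$. The two shifts agree for all $\delta T$ when $P_\sigma-2P_\pi=2/11$. At $\lambda=1$, this means

$$
\frac{g^2}{\Delta^2}=\frac{2}{9-24/\kappa}.
$$

The partner state is reached by successive microwave pulses.

As $\kappa\to\infty$, the $\pi$ admixture vanishes. The level becomes the usual shielded state $|+\rangle$, with a ratio of effective detuning to Rabi frequency of $7/\sqrt{72}=0.82$. Reference [8] used 0.95.

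For their Rabi frequency $2g=5.28$ MHz, the dressed splitting is $\Omega_{\rm eff}=6.84$ MHz. The leading residual shift in this limit is $(18/121)\,\delta u^2/\Omega_{\rm eff}$. For intensities $I_0(1\pm0.02)$, this gives the 0.03 Hz in Table I.

Unlike the three-tone scheme, this variant has a mixed term $(36/121)\,\delta u\,\delta\lambda$. It adds a spread of 0.7 Hz when $\delta\lambda=10^{-3}$.

## S6. ESTIMATION OF RESIDUAL SHIFTS

**Single-tone values.** The intensity spreads in Table I are the projections of Ref. [8]. The other entries follow from its parameters, $\Omega=5.28$ MHz and $\Delta/\Omega=0.95$. The amplitude sensitivity is $\Omega^2/\Omega_{\rm eff}=3.8$ MHz. The first-order light shift has magnitude $(\Delta/\Omega_{\rm eff})\,u\,|3\cos^2\theta-1|/2$. It equals 41 kHz at $\theta=0$ and has a slope of 62 kHz/rad at $\theta=45^\circ$.

**Retuning.** Small corrections to the model do not destroy first-order insensitivity. The Hellmann-Feynman theorem and Eq. (S1) give

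$$
\lambda\,\partial_\lambda E=2P_0E,\qquad \partial E/\partial T_{kk}=P_k ,
$$

where $P_0$ is the population of $|0\rangle$. The sensitivities to amplitude, intensity, and ellipticity are thus set by $E$, $P_1-P_3$, and $P_2-P_3$.

These three quantities can be adjusted independently. Let $\Delta_k'=\Delta_k-uw_k$, and choose any $E$ and any ratios $\xi_k=c_k/c_0$ near the working point. Shift all tones by the frequency $\delta$ that solves $E=\sum_k\xi_k^2(E+\Delta_k'+\delta)$, and set $g_k=\xi_k(E+\Delta_k'+\delta)$. This realizes the chosen values. By the implicit function theorem, all three sensitivities can be nulled again after any sufficiently small smooth correction.

**Operation without co-rotation.** The term $bJ_z$ couples $|\chi\rangle$ to the symmetric combination of $|3,\pm2\rangle$ with strength $2b$. That combination couples to $|3,0\rangle$ with strength $t_2=\sqrt{15}\,|T_{xx}-T_{yy}|/9$. The energy of $|3,0\rangle$ is $t_0=2T_{zz}/3$. The shift of $|\chi\rangle$ therefore solves

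$$
E^3-t_0E^2-(t_2^2+4b^2)E+4b^2t_0=0 .
$$

Place the magnetic field along the minor axis of the ellipse, and let $q=I/I_0$. Near $q=1$, the small root is

$$
E\simeq\frac{250\,(q-1)}{3375\,q^2+25}\ {\rm kHz}.
$$

After the linear term is tuned away, the spread over $q=1\pm0.02$ is 0.06 Hz. The effect of $b$ on $|s\rangle$ is bounded by Eq. (7) and is itself below 0.06 Hz.

**Effects outside the model.** The following are order-of-magnitude estimates, not bounds.

- Counter-rotating terms and off-resonant microwave couplings shift the line by about $\sum_kg_k^2/4B_0\approx25$ kHz. After retuning, roughly $10\ {\rm kHz}\times\delta\lambda^2$ remains.
- Optical mixing of different $J$ contributes about $(\delta\alpha I_0)^2/30B_0\approx2$ Hz. After retuning, this is multiplied by $(q-1)^2$.
- Virtual nuclear spin flips contribute about 100 Hz. Away from accidental resonances, their curvature in $q$ is smaller by the squared ratio of the tensor shift to the nuclear Zeeman splitting, roughly $10^{-2}$.

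For a 4% intensity window and 0.1% overall amplitude noise, these estimates suggest a residual spread of order $10^{-2}$ Hz. They do not include photon scattering, microwave phase noise, relative drifts between tones, or collisions.
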